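# A short proof of the sharp correspondence principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charles and Polterovich proved that every closed quantizable symplectic manifold has a Berezin quantization with sharp remainder bounds. Their proof rests on a full off-diagonal expansion of a generalized Bergman kernel. We give a short proof from the Weitzenböck formula and basic elliptic theory, with no kernel expansion. It also improves the theorem: the remainder in the correspondence principle involves two derivatives of each function instead of three.

## 1. Introduction

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n\ge 2$ with $[\omega]/2\pi$ integral, and put $\mu=\omega^n/n!$. Fix a compatible almost complex structure $J$ and the metric $\rho=\omega(\cdot,J\cdot)$. Write $|f|_j$ for the $C^j$ norm; other metrics give equivalent norms. We use the sign convention of [CP], which amounts to $\{f,g\}=-\omega(\nabla f,\nabla g)$.

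A *Berezin quantization* is a family of positive, unital, surjective linear maps $T_\hbar:C(M,\mathbb R)\to\mathcal L(\mathcal H_\hbar)$. Here $\hbar$ runs over a set of positive numbers accumulating at $0$, and $\mathcal L(\mathcal H_\hbar)$ is the space of Hermitian operators on a finite-dimensional Hilbert space.

**Theorem** (Charles–Polterovich [CP, Theorem 1.1]). *There are a Berezin quantization of $M$ and a constant $C$ such that, for all smooth real $f,g$,*

- **(P1)** $|f|_0-C\hbar|f|_2\le\|T_\hbar(f)\|\le|f|_0$;
- **(P2)** $\|-\frac i\hbar[T_\hbar(f),T_\hbar(g)]-T_\hbar(\{f,g\})\|\le C\hbar\,(|f|_1|g|_3+|f|_2|g|_2+|f|_3|g|_1)$;
- **(P3)** $\|T_\hbar(fg)-T_\hbar(f)T_\hbar(g)\|\le C\hbar\,(|f|_0|g|_2+|f|_1|g|_1+|f|_2|g|_0)$;
- **(P4)** $|\operatorname{tr}T_\hbar(f)-(2\pi\hbar)^{-n}\int_Mf\mu|\le C\hbar^{1-n}\|f\|_{L^1}$.

We prove the following stronger statement.

**Theorem A.** *There are a Berezin quantization $T=T_\hbar$, defined for $\hbar=1/k$ and all large integers $k$, and a constant $C$ such that (P1) and (P4) hold and, for all smooth real $f,g$,*

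$$\|T(fg)-T(f)T(g)\|\le C\hbar\,|f|_1|g|_1,\tag{1}$$

$$\Big\|T(fg)-T(f)T(g)-\frac\hbar2T\big(\rho(\nabla f,\nabla g)\big)+\frac{i\hbar}2T(\{f,g\})\Big\|\le C\hbar^2|f|_2|g|_2.\tag{2}$$

*If $J$ is integrable and $M$ is connected, one can take the standard Berezin–Toeplitz quantization.*

Clearly (1) implies (P3). Antisymmetrizing (2) in $f$ and $g$ gives

$$\Big\|-\frac i\hbar[T(f),T(g)]-T(\{f,g\})\Big\|\le 2C\hbar\,|f|_2|g|_2,$$

which is (P2) without the third derivatives. By approximation, it holds for all $f,g$ of class $C^2$.

### Previous work

For fixed smooth functions, the norm, product and commutator asymptotics on Kähler manifolds were deduced in [BMS] from the microlocal theory of Boutet de Monvel and Guillemin. Ma and Marinescu [MM2] treated symplectic manifolds using the kernel of the spin$^c$ Dirac operator and the Bergman kernel expansion of Dai, Liu and Ma [DLM]. With the same expansion, [BMMP] obtained the $O(\hbar)$ correspondence principle for $C^4$ functions. The recent treatment [ILMM] of non-compact manifolds also rests on kernel expansions.

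The proof in [CP] has three layers:

1. Charles's construction [Ch] of projectors whose kernels have a complete off-diagonal expansion, with control of all derivatives.
2. Kernel estimates for commutators with Kostant–Souriau operators.
3. A transfer from compressed Kostant–Souriau operators to Toeplitz operators.

I know of no simpler existing proof of the full theorem.

Parts of the theory have been obtained without kernel expansions. On Kähler manifolds, Hawkins [H] used the spectral gap to show that the commutator of $f$ with the Bergman projector is $O(\hbar^{1/2}|f|_1)$, which yields (1) in that case. The Green operator identity (5) below has been used to expand Toeplitz products in the physics literature; see [AIK] and [KS, Appendix D.4]. In [KS] it gives a remainder $O(\hbar^{3/2})$, and the Bergman kernel expansion is invoked to reach $O(\hbar^2)$.

### What is new

The main step (Section 3) applies the inequality

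$$0\le\frac1\lambda-\frac1t\le\frac{t-\lambda}{\lambda^2}\qquad(t\ge\lambda>0)\tag{3}$$

to the square of the Dirac operator. With Cauchy–Schwarz, this reduces the second-order remainder to a first-order energy estimate. For (P2) and (P3), it replaces all three layers above. To my knowledge, the resulting bound $|f|_2|g|_2$ on closed symplectic manifolds is new.

Properties (P1) and (P4) then follow from one Gaussian section at each point (Section 4). Surjectivity is obtained by a small perturbation (Section 5).

The quantum spaces and their spectral gap are those of [BU, MM1]. Gaussian peak sections go back to Tian and Donaldson [T, D], and rescaling and parity are used in [DLM]. We prove everything we need from these sources.

### What is assumed

Besides Darboux's theorem and the existence of a prequantum line bundle, we use three textbook facts.

**(W)** The Dirac operator $D=\sum_ac(e_a)\nabla_{e_a}$ of a Hermitian Clifford connection with curvature $F$ is elliptic and formally self-adjoint, and
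$$D^2=\nabla^*\nabla+\sum_{a<b}c(e_a)c(e_b)F(e_a,e_b).$$
See [LM, II.5 and II.8].

**(E1)** A formally self-adjoint elliptic operator of positive order on a closed manifold has discrete spectrum of finite multiplicity and an orthonormal basis of smooth eigensections. If it is injective, its inverse preserves smoothness. See [LM, III.5].

**(E2)** If $P$ is a first-order elliptic system on the unit ball of $\mathbb R^{2n}$, then for smooth $\varphi$,
$$\sum_{|\nu|\le2}|\partial^\nu\varphi(0)|\le C\sum_{j=0}^{n+3}\|P^j\varphi\|_{L^2}.$$
The constant is uniform when the ellipticity constant and the derivatives of the coefficients are uniformly controlled. This is the interior elliptic estimate, iterated, followed by the Sobolev embedding $H^{n+3}\subset C^2$.

Throughout, $C$ and the constants in $O(\cdot)$ are independent of $k$, of points of $M$, and of the functions and sections involved. We write $(\cdot,\cdot)$ for pointwise and $\langle\cdot,\cdot\rangle$ for $L^2$ inner products. Both are linear in the first variable.

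## 2. The quantum spaces

Regard $V=(TM,J)$ as a complex vector bundle with Hermitian metric $\rho-i\omega$. Let $S=\bigoplus_{q=0}^n\Lambda^qV$, and let $N$ be multiplication by $q$ on $\Lambda^qV$. For $v\in TM$ put
$$c(v)=(v\wedge)-(v\wedge)^*.$$
Then $c(v)^*=-c(v)$, $c(v)^2=-|v|^2$ and $c(v)1=v$.

Let $e_1,\dots,e_n$ be a local unitary frame of $V$, and put $e_{n+j}=Je_j$. With $a_j=e_j\wedge$, we have
$$\sum_{j=1}^nc(e_j)c(Je_j)=i\sum_{j=1}^n(a_j-a_j^*)(a_j+a_j^*)=i(2N-n).$$

Fix a Hermitian, parity-preserving connection on $S$ that is Clifford, meaning $[\nabla_v,c(w)]=c(\nabla^{LC}_vw)$. Locally, $d+\frac14\sum_{a,b}\rho(\nabla^{LC}e_a,e_b)c(e_a)c(e_b)$ is such a connection, and a partition of unity gives a global one. It need not commute with $N$.

Let $L$ be a Hermitian line bundle with a Hermitian connection of curvature $-i\omega$. Let $D$ be the Dirac operator of $S\otimes L^k$. It exchanges even and odd sections, and
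$$D(f\psi)=fD\psi+c_f\psi,\qquad c_f:=c(\nabla f).$$
Define $\bar\nabla_v=(\nabla_v+i\nabla_{Jv})/\sqrt2$.

**Lemma 1.** *There is a Hermitian endomorphism $R$ of $S$, independent of $k$, such that*
$$D^2=\bar\nabla^*\bar\nabla+2kN+R.\tag{4}$$

*Proof.* Below, $R_1$ and $R_2$ are Hermitian endomorphisms built from the curvature $F^S$ of $S$. Since $F=F^S-ik\omega$, (W) gives
$$D^2=\nabla^*\nabla+k(2N-n)+R_1.$$
For a smooth section $\psi$, the one-form $\theta(v)=\operatorname{Re}(\psi,i\nabla_v\psi)$ satisfies
$$d\theta(v,w)=2\operatorname{Re}(\nabla_v\psi,i\nabla_w\psi)+(\psi,iF(v,w)\psi).$$
Since $|\bar\nabla\psi|^2=\sum_{j=1}^n|\nabla_{e_j}\psi+i\nabla_{Je_j}\psi|^2$, it follows that
$$\sum_{j=1}^nd\theta(e_j,Je_j)=|\bar\nabla\psi|^2-|\nabla\psi|^2+nk|\psi|^2+(\psi,R_2\psi).$$
The left side times $\mu$ is the exact form $d\theta\wedge\omega^{n-1}/(n-1)!$. Integrating gives $\nabla^*\nabla=\bar\nabla^*\bar\nabla+nk+R_2$, and (4) follows. ∎

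Fix $C_0\ge\max(1,\sup|R|)$. Take $k\ge C_0$ and put $\lambda=2k-C_0$, so that $\lambda\ge k$. Define
$$\mathcal H=\ker D,\qquad T(f)=\Pi f|_{\mathcal H},\qquad Q=1-\Pi,$$
where $\Pi$ is the orthogonal projector onto $\mathcal H$. The space $\mathcal H$ is finite-dimensional, $T$ is positive and unital, and $\|T(f)\|\le|f|_0$.

We need two consequences of (4).

First, $N\ge1$ on odd sections, so $D^2\ge\lambda$ there. Hence $\mathcal H$ consists of even sections, and on odd sections $D^2$ has an inverse $G$ with $0\le G\le\lambda^{-1}$. For smooth even $\psi$, the section $DGD\psi$ is orthogonal to $\mathcal H$, and $D(\psi-DGD\psi)=0$. Thus $Q\psi=DGD\psi$, and
$$\langle Q\psi,Q\varphi\rangle=\langle GD\psi,D\varphi\rangle\qquad(\psi,\varphi\text{ smooth and even}).\tag{5}$$

Second, write $s\in\mathcal H$ as $s_0+s_+$, where $s_0$ is its component of degree zero. Pairing (4) with $s$ gives $\|\bar\nabla s\|^2+2k\|s_+\|^2\le C_0\|s\|^2$. With the Leibniz rule, this yields
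$$k\|s_+\|^2\le C\|s\|^2,\qquad\|\bar\nabla(As)\|\le C|A|_1\|s\|\tag{6}$$
for every $s\in\mathcal H$ and every smooth section $A$ of $\operatorname{End}S$.

## 3. Products and commutators

On $\mathcal H$, an endomorphism can be replaced by its scalar part in degree zero.

**Lemma 2.** *Let $A$ be a smooth section of $\operatorname{End}S$, and let $A_0$ be the function $(A1,1)$. Then*
$$\|\Pi(A-A_0)\Pi\|\le Ck^{-1}|A|_1.$$

*Proof.* Let $s,t\in\mathcal H$ and let $B$ be a smooth section of $\operatorname{End}S$. Since $\langle D^2s,B^*t\rangle=0$, (4) and (6) give
$$2k|\langle BNs,t\rangle|\le\|\bar\nabla s\|\,\|\bar\nabla(B^*t)\|+|\langle Rs,B^*t\rangle|\le C|B|_1\|s\|\|t\|.$$
So $\Pi BN\Pi=O(k^{-1}|B|_1)$. Taking adjoints gives the same bound for $\Pi NB\Pi$.

Decompose $A-A_0$ into blocks $A_{pq}:\Lambda^qV\to\Lambda^pV$. The block $A_{00}$ vanishes. Every other block equals $NA_{pq}/p$ with $p>0$, or $A_{pq}N/q$ with $q>0$. The two bounds therefore apply to all blocks. ∎

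**Proof of (1).** For $s,t\in\mathcal H$ we have $D(gs)=c_gs$ and $D(ft)=c_ft$. By (5),
$$\big\langle(T(fg)-T(f)T(g))s,t\big\rangle=\langle Q(gs),Q(ft)\rangle=\langle Gc_gs,c_ft\rangle.\tag{7}$$
Since $\|G\|\le1/k$, this proves (1). ∎

**Proof of (2).** We show that $G$ may be replaced by $\lambda^{-1}$ in (7). Put $W=\lambda^{-1}-G$. By (3), the spectral theorem and (4), every smooth odd section $\psi$ satisfies
$$0\le\lambda^2\langle W\psi,\psi\rangle\le\langle(D^2-\lambda)\psi,\psi\rangle\le\|\bar\nabla\psi\|^2+2k\langle(N-1)\psi,\psi\rangle+2C_0\|\psi\|^2.$$

Take $\psi=c_gs$ with $s\in\mathcal H$. The self-adjoint operator $N-1$ kills $c_gs_0$, which has degree one. Hence
$$\langle(N-1)\psi,\psi\rangle=\langle(N-1)c_gs_+,c_gs_+\rangle\le C|g|_1^2\|s_+\|^2.$$
By (6), all three terms on the right of the previous chain are at most $C|g|_2^2\|s\|^2$. Thus
$$\langle Wc_gs,c_gs\rangle\le Ck^{-2}|g|_2^2\|s\|^2.$$
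Since $W\ge0$, Cauchy–Schwarz gives
$$|\langle Wc_gs,c_ft\rangle|\le Ck^{-2}|f|_2|g|_2\|s\|\|t\|.$$

Insert this in (7) and use $\lambda^{-1}=(2k)^{-1}+O(k^{-2})$. As operators on $\mathcal H$,
$$T(fg)-T(f)T(g)=\frac1{2k}\Pi c_f^*c_g\Pi+O(k^{-2}|f|_2|g|_2).$$
Now apply Lemma 2 to $A=c_f^*c_g$. We have $|A|_1\le C|f|_2|g|_2$ and
$$A_0=(\nabla g,\nabla f)=\rho(\nabla f,\nabla g)-i\{f,g\}.$$
This proves (2). ∎

## 4. Norm and trace

Put $d_x=\min(1,\operatorname{dist}(x,\cdot))$.

**Proposition 3.** *For all large $k$ and every $x\in M$ there is a unit vector $\xi\in\mathcal H$ such that*

1. $\int_Md_x^2|\xi|^2\mu\le C/k$;
2. $|s(x)|^2\le Ck^{n-1}\|s\|^2$ *for every $s\in\mathcal H$ orthogonal to $\xi$;*
3. $|\xi(x)|^2=(k/2\pi)^n+O(k^{n-1})$.

We first deduce the two remaining estimates.

**Proof of (P1).** Changing the sign of $f$ if necessary, choose $x$ with $f(x)=|f|_0$. Then $df(x)=0$, so $f\ge|f|_0-C|f|_2d_x^2$ on $M$. By item 1,
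$$\|T(f)\|\ge\int_Mf|\xi|^2\mu\ge|f|_0-Ck^{-1}|f|_2.\qquad∎$$

**Proof of (P4).** We have $\operatorname{tr}T(f)=\int_Mfm\,\mu$, where $m=\sum_i|s_i|^2$ does not depend on the orthonormal basis $(s_i)$ of $\mathcal H$. To compute $m(x)$, take $s_1=\xi$. Then $\sum_{i\ge2}|s_i(x)|^2$ is the squared Hilbert–Schmidt norm of evaluation at $x$ on $\mathcal H\cap\xi^\perp$. This map has rank at most $2^n$, so item 2 bounds the sum by $2^nCk^{n-1}$. Item 3 now gives $m=(k/2\pi)^n+O(k^{n-1})$ uniformly on $M$, which proves (P4). ∎

**Proof of Proposition 3.** We project a Gaussian onto $\mathcal H$ and compute values at $x$ with a mean value formula from flat space.

*Step 1: rescaling.* Choose Darboux coordinates $z\in\mathbb R^{2n}$, $|z|<2r$, centred at $x$, such that $\omega=\sum_jdz_j\wedge dz_{n+j}$ and $J\partial_j=\partial_{n+j}$ at $0$. Such charts can be obtained from finitely many fixed Darboux charts by affine symplectic maps in a compact set. So $r$ and all bounds below are uniform in $x$.

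Trivialize $V$, and hence $S$, by applying Gram–Schmidt to the complex basis $\partial_1,\dots,\partial_n$. By the Poincaré lemma, $L$ has a unit frame in which its connection is $d-i\alpha$, where
$$\alpha=\sum_a\alpha_a\,dz_a=\tfrac12\sum_j(z_j\,dz_{n+j}-z_{n+j}\,dz_j).$$
In this chart $\mu$ is Lebesgue measure and
$$D=\sum_a\gamma_a(z)\big(\partial_a-ik\alpha_a(z)\big)+\beta(z).$$
The matrices $\gamma_a=c(\nabla z_a)$ and $\beta$ are independent of $k$, and each of their derivatives is bounded.

Put $\varepsilon=k^{-1/2}$ and assume $\varepsilon\le r$. The rescaling $\tilde\psi(w)=\varepsilon^n\psi(\varepsilon w)$ preserves $L^2$ norms over the chart. It turns $\varepsilon D$ into
$$D_\varepsilon=\sum_a\gamma_a(\varepsilon w)Z_a+\varepsilon\beta(\varepsilon w),\qquad Z_a=\partial_a-i\alpha_a(w).$$
We use this formula to define $D_\varepsilon$ for $\varepsilon\le0$ as well.

For a smooth section $\psi$ on $M$, put $\|\psi\|_*=\sum_{j=0}^{n+3}\|(\varepsilon D)^j\psi\|$. Then
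$$|\tilde\psi|+|Z_a\tilde\psi|+|Z_aZ_b\tilde\psi|\le C\|\psi\|_*\qquad\text{on }|w|\le r/\varepsilon.$$
At $w=0$ this is (E2). At another point $w_0$, first make the substitution $\varphi\mapsto e^{-i\sum_a\alpha_a(w_0)w_a}\varphi(w_0+w)$. It commutes with each $Z_a$ and only translates the coefficients of $D_\varepsilon$, so (E2) applies with a uniform constant.

Fix a real $\chi\in C_c^\infty(\{|z|<r\})$ equal to $1$ near $0$, and put $\chi_\varepsilon(w)=\chi(\varepsilon w)$. The operator $D_0^2\chi_\varepsilon-\chi_\varepsilon D_\varepsilon^2$ is a combination of $1$, $Z_a$ and $Z_aZ_b$. Its coefficients are supported in $|w|\le r/\varepsilon$ and are $O(\varepsilon(1+|w|))$. Therefore
$$\big|D_0^2(\chi_\varepsilon\tilde\psi)-\chi_\varepsilon D_\varepsilon^2\tilde\psi\big|\le C\varepsilon(1+|w|)\|\psi\|_*.\tag{8}$$

*Step 2: a mean value formula.* By (W) in flat space, $D_0^2=-\sum_aZ_a^2+2N-n$. On radial functions with values in $\Lambda\mathbb C^n$, this operator equals
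$$-\sum_a\partial_a^2+\tfrac14|w|^2+2N-n.$$
It therefore kills the degree-zero Gaussian
$$u(w)=(2\pi)^{-n/2}e^{-|w|^2/4},\qquad\|u\|=1.$$
Integration by parts gives $D_0u=0$. Direct differentiation also shows that Mehler's kernel
$$K_t(w)=\big(2\pi(1-e^{-2t})\big)^{-n}\,e^{-\coth(t)|w|^2/4}\,e^{-2tN}$$
satisfies $\partial_tK_t=-D_0^2K_t$.

Let $\varphi\in C_c^\infty(\mathbb R^{2n},\Lambda\mathbb C^n)$. As $t\to0$, we have $\int K_t\varphi\,dw\to\varphi(0)$. As $t\to\infty$, the kernel tends to a limit $K_\infty$ with $\int K_\infty\varphi\,dw=\langle\varphi,u\rangle u(0)$. Moreover,
$$\int(1+|w|)\,|K_t-K_\infty|\,dw\le Ce^{-2t}.$$
For $t\le1$ this holds because $|K_t|$ is at most $2^n$ times a centred Gaussian probability density of bounded variance. For $t\ge1$ it holds because $K_t$ is a smooth function of $e^{-2t}\in[0,e^{-2}]$, with derivative $O((1+|w|^2)e^{-|w|^2/4})$.

Thus $\Gamma=\int_0^\infty(K_t-K_\infty)\,dt$ is an even matrix-valued function of $w$, and $\int(1+|w|)|\Gamma|\,dw<\infty$. Since $D_0^2$ is symmetric and kills $u$,
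$$-\frac d{dt}\int K_t\varphi\,dw=\int(K_t-K_\infty)D_0^2\varphi\,dw.$$
Integrating in $t$ gives
$$\varphi(0)=\langle\varphi,u\rangle u(0)+\int\Gamma D_0^2\varphi\,dw.$$

Let $\sigma$ be the degree-zero section on $M$, supported in the chart, with $\tilde\sigma=\chi_\varepsilon u$. Taking $\varphi=\chi_\varepsilon\tilde\psi$ and using (8), we get, for every smooth section $\psi$,
$$\tilde\psi(0)=\langle\psi,\sigma\rangle u(0)+\int\Gamma\chi_\varepsilon D_\varepsilon^2\tilde\psi\,dw+O(\varepsilon\|\psi\|_*).\tag{9}$$

*Step 3: projecting the Gaussian.* For $1\le j\le n+3$, consider
$$\Phi_j(\varepsilon,w)=D_\varepsilon^j(\chi_\varepsilon u)(w),\qquad\varepsilon\in[-1,1].$$
This function is smooth and vanishes at $\varepsilon=0$. It and its first two $\varepsilon$-derivatives are bounded by a polynomial in $|w|$ times $e^{-|w|^2/4}$. Hence $\|(\varepsilon D)^j\sigma\|=O(\varepsilon)$.

Put $\tau=Q\sigma$. Then $D\tau=D\sigma$, and (5) gives $\|\tau\|\le\|\varepsilon D\sigma\|$. Consequently
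$$\|\tau\|_*=O(\varepsilon),\qquad\|\Pi\sigma\|^2=\|\sigma\|^2-\|\tau\|^2=1+O(\varepsilon^2).\tag{10}$$
For large $k$, set $\xi=\Pi\sigma/\|\Pi\sigma\|$.

Item 1 follows from $\|d_x\Pi\sigma\|\le\|d_x\sigma\|+\|\tau\|=O(\varepsilon)$, since $d_x\le C\varepsilon|w|$ in the chart.

For item 2, let $s\in\mathcal H$ be orthogonal to $\xi$. Then $\langle s,\sigma\rangle=0$, $D_\varepsilon\tilde s=0$ and $\|s\|_*=\|s\|$. So (9) gives $\varepsilon^n|s(x)|\le C\varepsilon\|s\|$, as required.

For item 3, apply (9) to $\tau$. By (10), both the error term and $\langle\tau,\sigma\rangle=\|\tau\|^2$ are $O(\varepsilon^2)$. Since $D^2\tau=D^2\sigma$, the remaining term is
$$I(\varepsilon)=\int\Gamma(w)\,\chi(\varepsilon w)\,\Phi_2(\varepsilon,w)\,dw.$$
The reflection $w\mapsto-w$ fixes $u$ and $\Gamma$, sends $\chi_\varepsilon$ to $\chi_{-\varepsilon}$, and conjugates $D_\varepsilon$ to $-D_{-\varepsilon}$. So $I$ is even in $\varepsilon$. Also $I(0)=0$ and $I''$ is bounded, whence $I(\varepsilon)=O(\varepsilon^2)$.

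Thus $\tilde\tau(0)=O(\varepsilon^2)$, and
$$\varepsilon^n(\Pi\sigma)(x)=\tilde\sigma(0)-\tilde\tau(0)=u(0)+O(\varepsilon^2).$$
Together with (10) and $|u(0)|^2=(2\pi)^{-n}$, this is item 3. ∎

## 5. Surjectivity and the Kähler case

We have proved all the estimates for the positive unital map $T$. It remains to make it surjective.

Fix a large $k$ and let $d=\dim\mathcal H\ge1$. Choose a basis $E_1,\dots,E_{d^2}$ of $\mathcal L(\mathcal H)$ consisting of positive definite operators. Replacing each $E_j$ by $E^{-1/2}E_jE^{-1/2}$, where $E=\sum_jE_j$, we may assume $\sum_jE_j=1$. Choose smooth probability densities $p_1,\dots,p_{d^2}$ on $M$ with disjoint supports, and put
$$\Theta(f)=\sum_j\Big(\int_Mfp_j\,\mu\Big)E_j,\qquad T^\eta=(1-\eta)T+\eta\Theta\quad(0\le\eta\le1).$$
Each $T^\eta$ is positive and unital.

The map $\Theta$ sends $\operatorname{span}(p_j)$ isomorphically onto $\mathcal L(\mathcal H)$. So the determinant of $T^\eta$ restricted to this span, in the bases $(p_j)$ and $(E_j)$, is a polynomial in $\eta$ that is nonzero at $\eta=1$. Hence $T^\eta$ is surjective for all but finitely many $\eta$.

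For some constant $C_k$ independent of $f$ and $\eta$,
$$\|T^\eta(f)-T(f)\|\le2\eta|f|_0,\qquad|\operatorname{tr}T^\eta(f)-\operatorname{tr}T(f)|\le\eta C_k\|f\|_{L^1}.$$
Choose $0<\eta<\min(k^{-2},C_k^{-1})$ such that $T^\eta$ is surjective. Replacing $T$ by $T^\eta$ changes

- the norm in (P1) by at most $2k^{-2}|f|_0$,
- the left sides of (1) and (2) by $O(k^{-2}|f|_1|g|_1)$,
- the trace in (P4) by at most $\|f\|_{L^1}\le k^{n-1}\|f\|_{L^1}$.

The upper bound in (P1) holds for every positive unital map. So $T_{1/k}:=T^\eta$ is a Berezin quantization satisfying all the estimates of Theorem A.

Finally, suppose $J$ is integrable, and use the Levi-Civita connection on $S\cong\Lambda^{0,\bullet}T^*M$. Then $D=\sqrt2(\bar\partial+\bar\partial^*)$, and $D^2$ preserves degree. By (4), its kernel lies in degree zero. So $\mathcal H=H^0(M,L^k)$, and $T$ is the standard Berezin–Toeplitz map.

If $M$ is connected, this map is already surjective, as is known from [BMS]. Indeed, a Hermitian operator that is trace-orthogonal to every $T(f)$ has an integral kernel vanishing on the diagonal. That kernel is holomorphic in one variable and antiholomorphic in the other, so it vanishes identically. This completes the proof of Theorem A. ∎

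**Remark.** As in [CP], one may tensor $L^k$ with a fixed Hermitian line bundle with connection. This changes only the $k$-independent terms $R$ and $\beta$, so the proof is unaffected.
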